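\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\R{\mathcal{R}}
\def\PIC{\mathrm{C}_{\mathrm{PIC1}}}
\def\a{\alpha}
\def\p{\partial}

\begin{document}

\title[Ricci flow smoothing under Kato-type lower bound]
{A short proof of Ricci flow smoothing under Kato-type curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.-C.~Lee's theorem that a non-collapsed compact
manifold with a strong Kato-type lower bound on the $1$-isotropic curvature is
smoothed by the Ricci flow for a uniform time. The main step is an elementary
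bound for weighted averages of the scalar curvature, obtained by averaging the
second variation inequality over short minimizing geodesics. It controls both
the loss of volume and the negative part of the curvature. It replaces the
Gaussian heat kernel estimates, the local maximum principle and the compactness
argument for the volume in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The Ricci flow can smooth a metric for which only lower bounds on curvature and
volume are known. Simon \cite{Simon} proved this in dimension three under a
Ricci lower bound. Bamler, Cabezas-Rivas and Wilking \cite{BCW} treated all
dimensions under, among other conditions, a lower bound on the $1$-isotropic
curvature. For local versions, see \cite{ST,Lai}.

In another direction, Carron \cite{Carron} and Rose \cite{Rose} found that much
of the analysis under a Ricci lower bound survives when the negative part of the
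Ricci curvature satisfies only a Kato-type integral bound. The resulting limit
spaces were studied by Carron, Mondello and Tewodrose \cite{CMT1,CMT2}. Lee
\cite{Lee} brought the two subjects together by constructing Ricci flows with
uniform estimates from such initial data. The purpose of this work is to give a
short proof of his theorem.

We first fix the notation. Compact manifolds are connected and have no boundary.
For $n\geq4$, let $\PIC$ be the cone of algebraic curvature tensors with
$$R_{1313}+\lambda^2R_{1414}+R_{2323}+\lambda^2R_{2424}-2\lambda R_{1234}\geq0$$
for all orthonormal four-frames and all $\lambda\in[0,1]$. For $n=3$, let it be
the cone $\{\Ric\geq0\}$. With
$\mathrm I_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$, put
$$\ell=(\mathrm{IC}_1)_-=\inf\{s\geq0:\Rm+s\,\mathrm I\in\PIC\}.$$
This is a Lipschitz function on $M$, and $\Ric\geq-(n-1)\ell g$. If $\ell_0$ and
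$H$ denote this function and the heat kernel for a metric $g_0$, set
$$\kappa_{t,\mathrm{IC1}}(M,g_0)=\sup_{x\in M}\int_0^t\int_M
H(x,y,s)\,\ell_0(y)\,d\mathrm{vol}_{g_0}(y)\,ds.$$

\begin{defn}
Let $f:(0,T]\to(0,\infty)$ be non-decreasing, with $f(0^+)=0$ and
$f(T)\leq\frac1{16n(n-1)}$. We write
$(M^n,g_0,x_0)\in\mathcal K_{\mathrm{IC1}}(n,f,v)$ if
$\kappa_{t,\mathrm{IC1}}(M,g_0)\leq f(t)$ on $(0,T]$\footnote{The subscript
$\mathrm{IC1}$ is missing from the corresponding display in \cite{Lee}, but this
is the quantity used there.} and
$\Vol_{g_0}(B_{g_0}(x_0,\sqrt T))\geq vT^{n/2}$. The Kato bound is called strong
if, for some $\Lambda>0$,
\begin{equation}\label{SK}
\int_0^T\frac{\sqrt{f(s)}}{s}\,ds\leq\Lambda.
\end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 1.1]{Lee}}]\label{main}
Let $n\geq3$, and let $(M^n,g_0,x_0)\in\mathcal K_{\mathrm{IC1}}(n,f,v)$ be
compact, with $\mathrm{diam}(M,g_0)\leq D$ and with $f$ satisfying \eqref{SK}.
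There are $S,\a,\tilde v>0$, depending only on $n,f,v,D,T,\Lambda$, such that
the Ricci flow $g(t)$ starting from $g_0$ exists on $[0,S]$ and satisfies, on
$M\times(0,S]$,
\begin{enumerate}
\item[(a)] $|\Rm(x,t)|\leq\a t^{-1}$;
\item[(b)] $\Vol_{g(t)}(B_{g(t)}(x,\sqrt T))\geq\tilde vT^{n/2}$;
\item[(c)] $\mathrm{inj}_{g(t)}(x)\geq\sqrt{\a^{-1}t}$;
\item[(d)] $\Rm(x,t)+\a(1+t^{-1}f(\a t))\cdot\mathrm I\in\PIC$.
\end{enumerate}
\end{thm}

We obtain (d) in the slightly sharper form $\ell\leq\a f(t)/t$.

A standard blow-up argument gives (a) once the volume and $\ell$ are controlled
along the flow, so the difficulty lies in these two estimates. In \cite{Lee},
$\ell$ is bounded by means of Gaussian estimates for the heat kernels of $g_0$
and of the flow, together with a local maximum principle based on \cite{LT}. The
volume is bounded by adapting a compactness and covering argument of
Simon and Topping \cite[Section 11]{ST}. Simon's earlier approach to the volume
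\cite{Simon} relies on the volume convergence theorem of Cheeger and Colding
\cite{CC97}.

Here both estimates come from one elementary inequality,
Proposition~\ref{key}. If a manifold is non-collapsed at scale $r$ and
$-r^{-2}\lesssim\Ric\lesssim K$, then the scalar curvature $\R$ is at most
$C\sqrt K/r$ on average at that scale. Along the flow we will have $K\sim1/t$
and $r^{-2}\sim f(t)/t$. Volume is therefore lost at a rate
$C\sqrt{f(t)}/t$, and \eqref{SK} says precisely that this rate is integrable.
Applying the same inequality to a solution of the backward heat equation bounds
$\ell$.

Apart from standard comparison geometry, parabolic theory and Ricci flow theory,
we quote only Carron's volume comparison for the initial metric
(Proposition~\ref{static}) and two facts from \cite{BCW}
(Proposition~\ref{bcw}). These are also inputs in \cite{Lee}. Nothing proved in
\cite{Lee} is used.

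Several ideas are borrowed. The continuity scheme follows \cite{Simon,BCW,Lee}.
The cancellation of the term $\R\ell$ against the change of the volume form was
observed in \cite{BCW}. Proposition~\ref{key} starts from the second variation
estimate of Hamilton \cite[Section 17]{Ham95b} and Perelman
\cite[Lemma 8.3]{Per}. Averaging over geodesics to recover $\R$ goes back to
Berger and Green \cite{Green} (see also \cite{Kwong}), and our integration over
pairs of points resembles the segment inequality \cite{CC96}. We do not know an
earlier statement of Proposition~\ref{key}. It is much weaker than the bound
$C/r^2$, which Petrunin \cite{Pet} proved under a sectional curvature lower
bound and Naber \cite{Naber} conjectured under a Ricci lower bound, but it is
all that the flow requires.

\section{Consequences of the strong Kato bound}

Replacing $g_0$ by $T^{-1}g_0$ and $f$ by $f(T\,\cdot)$, we assume from now on
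that $T=1$. We write $V_t(x,a)$ for the $g(t)$-volume of the $g(t)$-ball
$B_t(x,a)$, and $d_t$, $d\mu_t$ for the distance and the volume form. Constants
$c_n,C_n>0$ depend only on $n$ and may change from line to line.

We need two facts about $g_0$. The first is a volume comparison due to Carron
\cite{Carron}. Let $\kappa_t$ be defined as $\kappa_{t,\mathrm{IC1}}$, with the
negative part of the lowest Ricci eigenvalue in place of $\ell_0$.

\begin{prop}[{\cite{Carron,CMT1}; see also \cite[Proposition 4.1]{CMT2}}]
\label{static}
If $(M^n,g_0)$ is compact, $\kappa_1\leq\frac1{16n}$ and
$\int_0^1s^{-1}\sqrt{\kappa_s}\,ds\leq\Lambda'$, then there is
$C_0=C_0(n,\Lambda')$ such that $V_0(x,b)\leq C_0(b/a)^nV_0(x,a)$ for all
$x\in M$ and $0<a\leq b\leq1$.
\end{prop}

This applies in Theorem~\ref{main}, because $\kappa_t\leq(n-1)f(t)$. If
$d_0(x,y)\leq\frac12$, then
$V_0(y,1)\geq V_0(x,\frac12)\geq2^{-n}C_0^{-1}V_0(x,1)$. Iterating along a
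geodesic from $x_0$ and using the proposition once more, we find
$v_0=v_0(n,\Lambda,v,D)>0$ with
\begin{equation}\label{v0}
V_0(x,a)\geq v_0a^n\qquad\text{for all }x\in M,\ 0<a\leq1.
\end{equation}

All our integral estimates use the following test functions.

\begin{defn}
A positive function $\psi$ on $(M,g)$ is a $\rho$-weight if $\log\psi$ is
$\rho^{-1}$-Lipschitz.
\end{defn}

The model is $\exp(-d(x,\cdot)/\rho)$. A $\rho$-weight is also a $\rho'$-weight
for every $\rho'\leq\rho$. The second fact about $g_0$ is a version of the
classical form bound for Kato potentials; compare \cite[Proposition 3.1]{CMT2}.

\begin{lma}\label{form}
If $t\in(0,1]$ and $\psi$ is a $\sqrt t$-weight for $g_0$, then
$$\int_M\ell_0\psi\,d\mu_0\leq\frac{4f(t)}t\int_M\psi\,d\mu_0.$$
\end{lma}

\begin{proof}
Let $P_s$ be the heat semigroup of $g_0$, and let
$h=\int_0^\infty e^{-s/t}P_s\ell_0\,ds$. This is the $C^2$ solution of
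$t^{-1}h-\Delta h=\ell_0$, and
$$0\leq h\leq\sum_{k\geq0}e^{-k}P_{kt}\int_0^tP_s\ell_0\,ds\leq2f(t).$$
Thus $\varphi=h+f(t)$ takes values in $[f(t),3f(t)]$, and
$$\frac{\ell_0}{3f(t)}\leq\frac{\ell_0}\varphi
\leq\frac1t-\frac{\Delta\varphi}\varphi.$$
Multiply by $\psi$ and integrate. The lemma follows because
\begin{align*}
-\int_M\frac{\Delta\varphi}\varphi\psi\,d\mu_0
&=\int_M\left(\langle\nabla\log\varphi,\nabla\psi\rangle
-|\nabla\log\varphi|^2\psi\right)d\mu_0\\
&\leq\int_M\frac{|\nabla\psi|^2}{4\psi}\,d\mu_0
\leq\frac1{4t}\int_M\psi\,d\mu_0.\qedhere
\end{align*}
\end{proof}

\section{Standard estimates along Ricci flow}

This section collects known facts in the form we need. Throughout, $g(t)$ is a
smooth solution of $\p_tg=-2\Ric$ on a compact manifold $M^n$ with $n\geq3$, and
$m(t)=\max_M\ell(\cdot,t)$.

\begin{prop}[{\cite[Proposition 2.2 and Lemma 4.2]{BCW}}]\label{bcw}\mbox{}
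\begin{enumerate}
\item[(i)] Along a Ricci flow, $(\p_t-\Delta)\ell\leq\R\ell+C_n\ell^2$ in the
barrier sense.
\item[(ii)] A complete Ricci flow on $(-\infty,0]$ with bounded curvature and
$\Rm\in\PIC$ is flat if it has Euclidean volume growth at time $0$.
\end{enumerate}
\end{prop}

For $n=3$, the cone $\PIC$ consists of the $2$-non-negative curvature operators,
a case which is included in \cite{BCW}.

Let $u\geq0$ be the solution of the linear problem
\begin{equation}\label{u}
\p_tu=\Delta u+\R u,\qquad u(\cdot,0)=\ell_0.
\end{equation}
It is continuous for $t\geq0$ and smooth for $t>0$. By (i), the function
$\ell\exp(-C_n\int_0^tm)$ is a subsolution of the same equation. The maximum
principle therefore gives
\begin{equation}\label{compare}
\ell(x,t)\leq\exp\left(C_n\int_0^tm(s)\,ds\right)u(x,t).
\end{equation}

Part (ii) yields the curvature estimate by the usual blow-up, as in
\cite{Per,Simon,BCW}.

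\begin{lma}\label{curv}
For each $\theta>0$ there is $\a=\a(n,\theta)\geq1$ with the following property.
Suppose that $m(t)\leq t^{-1}$ and $V_t(x,a)\geq\theta a^n$ for all $x\in M$,
$t\in(0,t_0]$ and $0<a\leq\sqrt t$. Then, on $M\times(0,t_0]$,
\begin{equation}\label{bg}
|\Rm|\leq\a t^{-1}\qquad\text{and}\qquad\mathrm{inj}_{g(t)}\geq\sqrt{\a^{-1}t}.
\end{equation}
\end{lma}

\begin{proof}
By \cite{CGT}, it suffices to bound $t|\Rm|$. Suppose there are flows $g_i$
satisfying the hypotheses with $\beta_i=\max t|\Rm|\to\infty$, the maximum being
attained at $(x_i,t_i)$. Put $Q_i=\beta_i/t_i$. The flows $Q_ig_i(t_i+s/Q_i)$,
$s\in[-\beta_i/2,0]$, have $|\Rm|\leq2$, $|\Rm|(x_i,0)=1$ and
$\ell\leq2/\beta_i$. At $s=0$, their balls of radius $a\leq\sqrt{\beta_i}$ have
volume at least $\theta a^n$. By \cite{CGT} and Hamilton's compactness theorem
\cite{Ham95a}, a subsequence converges to a non-flat ancient flow, which
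contradicts Proposition~\ref{bcw}(ii).
\end{proof}

Finally, we use Moser's mean value inequality; see \cite[Theorem 25.2]{Chow} for
evolving metrics. If \eqref{bg} holds on $[t/2,t]$, then
\begin{equation}\label{mv}
u(x,t)\leq\frac{C(n,\a)}{t^{n/2}}\sup_{s\in[t/2,t]}
\int_{B_s(x,\sqrt s)}u(\cdot,s)\,d\mu_s.
\end{equation}
Indeed, after rescaling to $t=1$, the metrics $g(s)$ are uniformly equivalent
and of bounded geometry, and the potential $\R$ is bounded. So \eqref{mv} is the
interior $L^1$--$L^\infty$ estimate on a parabolic cylinder of size $c(n,\a)$.

\section{Scalar curvature and volume along flow}

Since $\p_td\mu_t=-\R\,d\mu_t$, the loss of volume is governed by averages of
$\R$. We first bound these for a fixed metric, starting from the estimate of
Hamilton and Perelman.

\begin{lma}\label{geod}
If $\Ric\leq(n-1)Kg$ with $K>0$, then every minimizing unit speed geodesic
$\gamma:[0,l]\to M$ satisfies
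$$\int_0^l\Ric(\gamma',\gamma')\,ds\leq4(n-1)\sqrt K.$$
\end{lma}

\begin{proof}
Let $\chi(s)=\min\{1,\sqrt Ks,\sqrt K(l-s)\}$, which equals $1$ outside a set of
length at most $2/\sqrt K$. The second variation formula gives
$\int\chi^2\Ric(\gamma',\gamma')\leq(n-1)\int(\chi')^2\leq2(n-1)\sqrt K$. The
upper bound on $\Ric$ gives
$\int(1-\chi^2)\Ric(\gamma',\gamma')\leq2(n-1)\sqrt K$.
\end{proof}

The next proposition is the main step. Non-collapsing forces the minimizing
geodesics leaving a point to fill a definite set of directions, so together they
detect the scalar curvature there. On the other hand, each of them carries
little Ricci curvature.

\begin{prop}\label{key}
Let $(M^n,g)$ be compact, $a,\theta>0$ and $K\geq a^{-2}$. Suppose that
$$-(n-1)a^{-2}g\leq\Ric\leq(n-1)Kg$$
and that $\Vol(B(x,a))\geq\theta a^n$ for all $x\in M$. Then every $a$-weight
$\psi$ satisfies
$$\int_M\R\psi\,d\mu\leq\frac{C_n}{\theta^3}\,\frac{\sqrt K}a\int_M\psi\,d\mu.$$
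\end{prop}

\begin{proof}
Put $E=\Ric+(n-1)a^{-2}g\geq0$. For almost every pair $(x,y)$ there is a unique
minimizing geodesic from $x$ to $y$. Let $\xi_{xy}\in T_xM$ be its initial unit
vector. We estimate
$$\mathcal I=\iint_{d(x,y)<a}E(\xi_{xy},\xi_{xy})\,\psi(x)\,d\mu(x)\,d\mu(y)$$
in two ways. By Bishop's comparison, in polar coordinates $(s,\zeta)$ about any
point we have
\begin{equation}\label{jac}
d\mu\leq\big(a\sinh(s/a)\big)^{n-1}ds\,d\zeta\leq(2a)^{n-1}ds\,d\zeta
\end{equation}
for $s\leq a$, up to the cut locus.

First fix $x$. Let $\lambda\geq\max\{0,\R(x)/n\}$ be the largest eigenvalue of
$E$ at $x$, with unit eigenvector $\nu$. Since $E\geq0$, we have
$E(\xi,\xi)\geq\lambda\langle\xi,\nu\rangle^2$. The band
$\{|\langle\zeta,\nu\rangle|\leq\varepsilon\}$ in the unit sphere has measure at
most $C_n\varepsilon$. By \eqref{jac}, the points $y\in B(x,a)$ with
$|\langle\xi_{xy},\nu\rangle|\leq\varepsilon$ thus fill volume at most
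$C_n\varepsilon a^n$. For $\varepsilon=\theta/(2C_n)$, the remaining points of
$B(x,a)$ fill volume at least $\theta a^n/2$, and there
$E(\xi_{xy},\xi_{xy})\geq\lambda\varepsilon^2$. Hence
$$\mathcal I\geq c_n\theta^3a^n\int_M\R\psi\,d\mu.$$

Now fix $y$, and write $x=\gamma_\zeta(s)=\exp_y(s\zeta)$, so that
$\xi_{xy}=-\gamma_\zeta'(s)$. Let $l(\zeta)$ be the smaller of $a$ and the cut
distance in the direction $\zeta$. Using $E\geq0$, \eqref{jac},
Lemma~\ref{geod} and $a^{-1}\leq\sqrt K$, we get
\begin{align*}
\int_{B(y,a)}E(\xi_{xy},\xi_{xy})\,d\mu(x)
&\leq(2a)^{n-1}\int_{\mathbb S^{n-1}}\int_0^{l(\zeta)}
E(\gamma_\zeta',\gamma_\zeta')\,ds\,d\zeta\\
&\leq C_na^{n-1}\sqrt K.
\end{align*}
Since $\psi\leq e\,\psi(y)$ on $B(y,a)$, it follows that
$\mathcal I\leq C_na^{n-1}\sqrt K\int_M\psi\,d\mu$. Comparing the two bounds for
$\mathcal I$ proves the proposition.
\end{proof}

We now turn to the Ricci flow starting from the metric $g_0$ of
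Theorem~\ref{main}. Define the continuous functions
$$r(t)=\frac1{2n\sqrt{1+m(t)}},\qquad
\eta(t)=\frac{\sqrt t}{r(t)}+\int_0^t\frac{ds}{\sqrt s\,r(s)}.$$
Then $r(t)\leq1$, $\eta(0)=0$ and $\Ric(g(t))\geq-(n-1)(2nr(t))^{-2}g(t)$. Given
$\theta>0$ and $\delta\in(0,\frac12]$, consider the conditions
\begin{enumerate}
\item[(H1)] $V_t(x,a)\geq\theta a^n$ for all $x\in M$ and $0<a\leq r(t)$;
\item[(H2)] $\eta(t)\leq\delta$.
\end{enumerate}
Suppose they hold for $t\in[0,t_0]$, where $t_0\leq1$. Then
$\sqrt t\leq\delta r(t)$ and $m(t)\leq t^{-1}$. So Lemma~\ref{curv} gives
\eqref{bg}, with a constant $\a=\a(n,\theta)$ that does not depend on $\delta$.
Moreover,
\begin{equation}\label{intm}
4n^2\int_0^{t_0}m\,ds\leq
\int_0^{t_0}\frac{\sqrt s}{r(s)}\cdot\frac{ds}{\sqrt s\,r(s)}
\leq\delta^2\leq\frac14.
\end{equation}
As $\p_tg\leq2(n-1)mg$, this implies
\begin{equation}\label{shrink}
g(t)\leq4g(s)\qquad\text{for }0\leq s\leq t\leq t_0.
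\end{equation}

\begin{prop}\label{flow}
For each $\theta>0$ there is $\delta=\delta(n,\theta)\in(0,\frac12]$ with the
following property. Suppose that \textup{(H1)} and \textup{(H2)} hold on
$[0,t_0]$. If $t\in(0,t_0]$ and $\psi$ is a $\rho$-weight for $g(t)$ with
$\rho\geq\sqrt t/\delta$, then
\begin{align}
\int_M\psi\,d\mu_0&\leq2\int_M\psi\,d\mu_t,\label{W1}\\
\int_Mu(\cdot,t)\,\psi\,d\mu_t&\leq\frac{8f(t)}t\int_M\psi\,d\mu_t.\label{W2}
\end{align}
\end{prop}

\begin{proof}
We may assume that $\psi$ is smooth, since $\log\psi$ is a uniform limit of
smooth $\rho^{-1}$-Lipschitz functions. We extend $\psi$ to a positive function
$w$ on $M\times[0,t]$ in two ways: either $w(s)=\psi$ for all $s$, or
\begin{equation}\label{back}
\p_sw+\Delta w=0,\qquad w(t)=\psi.
\end{equation}
In both cases,
\begin{equation}\label{mass}
\frac d{ds}\int_Mw\,d\mu_s=-\int_M\R w\,d\mu_s.
\end{equation}

Also, in both cases $w(s)$ is a $\rho/2$-weight for $g(s)$. In the first case
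this follows from \eqref{shrink}. In the second, Bochner's formula shows that
$F=|\nabla\log w|^2$ satisfies
\begin{align*}
(\p_s+\Delta)F+2\langle\nabla\log w,\nabla F\rangle
&=2|\nabla^2\log w|^2+4\Ric(\nabla\log w,\nabla\log w)\\
&\geq-4(n-1)mF.
\end{align*}
The maximum principle, applied backward in time, and \eqref{intm} then give
$F\leq4\rho^{-2}$.

For $s\in(0,t]$, apply Proposition~\ref{key} to $g(s)$ with $K=\a/s$ and
$a=\min\{\rho/2,r(s)\}$. Here $K\geq a^{-2}$ because $a\geq\sqrt s$. By
\eqref{mass},
$$-\frac d{ds}\log\int_Mw\,d\mu_s\leq\frac{C_n\sqrt\a}{\theta^3}
\left(\frac2{\rho\sqrt s}+\frac1{\sqrt s\,r(s)}\right).$$
By (H2) and $\sqrt t/\rho\leq\delta$, the integral of the right side over
$(0,t]$ is at most $5C_n\theta^{-3}\sqrt\a\,\delta$. We fix $\delta$ so that
this is at most $\log2$. Then
\begin{equation}\label{two}
\int_Mw(0)\,d\mu_0\leq2\int_M\psi\,d\mu_t.
\end{equation}

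For the first extension, \eqref{two} is \eqref{W1}. For the second, \eqref{u}
and \eqref{back} give
$$\frac d{ds}\int_Muw\,d\mu_s=\int_M(w\Delta u-u\Delta w)\,d\mu_s=0.$$
Since $\rho/2\geq\sqrt t$, Lemma~\ref{form} applies to $w(0)$, and so
$$\int_Mu(\cdot,t)\,\psi\,d\mu_t=\int_M\ell_0\,w(0)\,d\mu_0
\leq\frac{4f(t)}t\int_Mw(0)\,d\mu_0.$$
Together with \eqref{two}, this is \eqref{W2}.
\end{proof}

\section{Uniform existence on compact manifolds}

It remains to show that (H1) and (H2) improve themselves for a uniform time.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g(t)$, $t\in[0,T_{\max})$, be the maximal Ricci flow starting from $g_0$
\cite{Ham82}. For $x\in M$ and $\rho>0$, consider the $\rho$-weight
$\psi=\exp(-d_t(x,\cdot)/\rho)$ for $g(t)$. The Bishop--Gromov inequality gives
$V_t(x,b)\leq(b/a)^ne^{b/(2r(t))}V_t(x,a)$ for $0<a\leq b$. Hence, for
$0<a\leq\rho\leq r(t)$,
\begin{equation}\label{BG}
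\int_M\psi\,d\mu_t\leq\sum_{k\geq1}e^{1-k}V_t(x,k\rho)
\leq b_n\left(\frac\rho a\right)^nV_t(x,a),
\end{equation}
where $b_n=\sum_{k\geq1}k^ne^{1-k/2}$. Set $\theta=v_0/(4e^2b_n)$. Take $\a$
from Lemma~\ref{curv} and $\delta$ from Proposition~\ref{flow}. In Steps 1 and
2, we assume that (H1) and (H2) hold on $[0,t_0]$, where $t_0\leq1$, and we let
$t\in(0,t_0]$.

\medskip\noindent\textit{Step 1: improving \textup{(H1)}.}
Take $\rho=r(t)$, which is at least $\sqrt t/\delta$ by (H2). By \eqref{shrink},
$\psi\geq e^{-2}$ on $B_0(x,\rho)$. So \eqref{v0}, \eqref{W1} and \eqref{BG}
give, for $0<a\leq r(t)$,
$$e^{-2}v_0\rho^n\leq\int_M\psi\,d\mu_0\leq2\int_M\psi\,d\mu_t
\leq2b_n\left(\frac\rho a\right)^nV_t(x,a).$$
That is, $V_t(x,a)\geq2\theta a^n$.

\medskip\noindent\textit{Step 2: improving \textup{(H2)}.}
Take $\rho=\sqrt t/\delta\leq r(t)$. Letting $a\to0$ in \eqref{BG} gives
$\int_M\psi\,d\mu_t\leq C_n\rho^n$. Since $\psi\geq e^{-1}$ on
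$B_t(x,\sqrt t)$, we obtain from \eqref{W2} that
$$\int_{B_t(x,\sqrt t)}u(\cdot,t)\,d\mu_t\leq C_n\delta^{-n}f(t)\,t^{n/2-1}.$$
This holds for every $t\in(0,t_0]$, and the right side is non-decreasing in $t$.
So \eqref{mv}, \eqref{compare} and \eqref{intm} yield a constant $L=L(n,v_0)$
with
\begin{equation}\label{lower}
m(t)\leq\frac{Lf(t)}t.
\end{equation}
Therefore $r(t)^{-1}\leq2n(1+\sqrt{Lf(t)/t})$, and
$$\eta(t)\leq6n\sqrt t+2n\sqrt L\left(\sqrt{f(t)}
+\int_0^t\frac{\sqrt{f(s)}}s\,ds\right).$$
By \eqref{SK}, the right side tends to $0$ as $t\to0$. Fix $S=S(n,v_0,f)>0$ such
that it is at most $\delta/2$ for $t\leq S$, and such that
$64n^2\max\{\a,L\}\,S\leq1$.

\medskip\noindent\textit{Step 3: continuity.}
If (H1) and (H2) hold at some time with the better constants $2\theta$ and
$\delta/2$, then they hold with $\theta$ and $\delta$ at all nearby times. This
is because $r$ and $\eta$ are continuous and nearby metrics are almost isometric
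via the identity. By \eqref{v0}, the better constants are valid at $t=0$. So the
supremum $t_*$ of all $t_0<\min\{S,T_{\max}\}$ for which (H1) and (H2) hold on
$[0,t_0]$ is positive. Since $|\Rm|\leq\a/t$ on $(0,t_*)$, we have
$t_*<T_{\max}$, and both conditions hold on $[0,t_*]$ by continuity. By Steps 1
and 2, they hold at $t_*$ with the better constants. Hence $t_*=S$.

\medskip\noindent\textit{Step 4: conclusion.}
Now \eqref{bg} and \eqref{lower} hold on $(0,S]$. They give (a), (c) and (d)
with the constant $\max\{\a,L\}$, since $f$ is non-decreasing.

For (b), note that $t\mapsto d_t(x,y)$ is Lipschitz. Wherever it is
differentiable, its derivative equals $-\int_\gamma\Ric(\gamma',\gamma')$ for a
minimizing geodesic $\gamma$. By Lemma~\ref{geod}, this is at least
$-4(n-1)\sqrt{\a/t}$. Thus $d_t\leq d_S+8(n-1)\sqrt{\a S}$ for $t\leq S$, and
our choice of $S$ gives $B_S(x,\sqrt S)\subset B_t(x,1)$. By \eqref{shrink} and
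(H1),
$$V_t(x,1)\geq2^{-n}V_S(x,\sqrt S)\geq2^{-n}\theta S^{n/2}=:\tilde v.\qedhere$$
\end{proof}

\begin{rem}
The diameter bound and Proposition~\ref{static} were used only to obtain
\eqref{v0}. If \eqref{v0} is assumed instead, the proof gives (a), (c) and
$\ell\leq\a f(t)/t$ with $\a$ depending only on $n$ and $v_0$.
\end{rem}

\end{document}
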